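\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf A short derivation of the nested SoV basis and of the
eigenstates of the $su(3)$ spin torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the results of Hao, Cao, Li, Yang, Shi and Wang
on the nested separation of variables (SoV) basis of the trigonometric $su(3)$
spin chain. States are written as words whose letters are coloured sites. A
monodromy-matrix element, evaluated at the inhomogeneity of the last site of a
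word, recolours that site and carries it to the front. It follows that every SoV
basis vector is a single sorted word, that is, a vector of the F-basis. The
orthogonality relations, the actions of the monodromy-matrix elements and the
eigenstates of the $su(3)$ spin torus are then obtained without any commutation
relation between monodromy-matrix elements. The basis and the actions are also
worked out for $su(n)$.

\vspace{0.5cm}
\noindent{\it PACS:} 75.10.Pq, 02.30.Ik

\noindent{\it Keywords}: Spin chain; Separation of variables; F-basis
\end{abstract}

\section{Introduction}

Integrable spin chains whose boundary conditions break the $U(1)$-symmetry have
no obvious reference state, so their eigenvalues and their eigenstates pose two
separate problems. The first can be treated by the off-diagonal Bethe Ansatz
(ODBA) \cite{Cao13}, which gives in particular the spectrum of the $su(n)$ spin
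torus, the trigonometric chain with a cyclic twist \cite{Hao16a}. For the second,
Hao, Cao, Li, Yang, Shi and Wang \cite{Hao16} proposed a nested version of
Sklyanin's separation of variables (SoV) \cite{Skl95}. Their main result for
$su(3)$ has three parts.
\begin{itemize}
\item[(I)] Ordered products of creation operators, taken at the inhomogeneities,
generate left and right bases which are orthogonal and have factorized norms.
\item[(II)] The last row and the last column of the monodromy matrix act on these
bases by explicit polarization-free formulas.
\item[(III)] Every eigenstate of the spin torus has an explicit expansion in this
basis, with coefficients determined by its eigenvalue.
\end{itemize}
The derivation in \cite{Hao16} relies on repeated use of the quadratic exchange
relations of the monodromy matrix, and its longer computations are only sketched.

Several related constructions are known. The F-basis of Maillet and Sanchez de
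Santos \cite{Mai96} was extended to the rational $sl(n)$ chain by Albert, Boos,
Flume and Ruhlig \cite{Alb00}, and to trigonometric chains in \cite{Yan06,McA11}.
Analogues of (I) and (II) are reached there by building and inverting an F-matrix
and, in \cite{Alb00,Yan06}, by first twisting the generators of the symmetry
algebra. How the F-basis is related to the nested SoV basis was raised as a
question in \cite{Hao16}. More recently Gerrard, Motegi and Sakai \cite{Ger25}
showed, by specializing two expressions for the universal nested Bethe vector,
that products of the kind appearing in (I) give the Gelfand--Tsetlin basis.
Maillet and Niccoli \cite{Mai18} characterized the eigenstates of twisted
trigonometric chains in a different basis, generated by the transfer matrix.

The aim of this paper is to derive (I)--(III) from one identity, the rotation
rule (\ref{rotation}). Its ingredients are old. The operators which reorder the
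sites are those of \cite{Mai96,Alb00}, and the collapse of the monodromy matrix at
an inhomogeneity is the mechanism behind the solution of the quantum inverse
problem \cite{Kit99,Mai00,Goh00}. Our observation is that, combined, they do all
the work: the same rule creates the basis, supplies the interpolation data for the
operators, and solves the eigenvalue equation. We need no exchange relations
between monodromy-matrix elements, no F-matrix, no quantum group generators and no
nested Bethe vectors. The only facts taken from the literature are the
Yang--Baxter equation and the unitarity of the $R$-matrix.

Section 2 fixes the notation and proves the rotation rule. Section 3 deals with
(I) and (II), and section 4 with (III). Section 5 is a summary. Appendices A--C
contain two interpolation arguments and the extension to $su(n)$.

\section{$su(n)$ spin torus and its reorderings}

Let $\mathbf V$ have the basis $\ket1,\dots,\ket n$, whose labels we call colours,
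and let $E^{i,j}=\ket i\bra j$. The trigonometric $R$-matrix in the principal
gradation \cite{Per81,Jim86} is
\begin{align}
R(u)&=\sinh(u+\eta)\sum_iE^{i,i}\otimes E^{i,i}
+\sum_{i\ne j}\left\{\sinh u\,E^{i,i}\otimes E^{j,j}
+\bar c^{\,ij}(u)\,E^{i,j}\otimes E^{j,i}\right\},\label{R}\\
\bar c^{\,ij}(u)&=\sinh\eta\;e^{\sgn(j-i)u-2(j-i)u/n}.\label{cbar}
\end{align}
The sites $1,\dots,N$ carry inhomogeneities $\theta_1,\dots,\theta_N$, and we
assume throughout that
\begin{equation}
\sinh\eta\ne0,\qquad
\sinh(\theta_p-\theta_q)\sinh(\theta_p-\theta_q+\eta)\ne0\quad(p\ne q).
\label{generic}
\end{equation}
The monodromy matrix, with entries $T^i_j(u)={}_0\bra iT(u)\ket j_0$ in the
auxiliary space $0$, and the transfer matrix of the spin torus are
\begin{equation}
T(u)=R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1),\qquad
t(u)=T^1_2(u)+\dots+T^{n-1}_n(u)+T^n_1(u).
\end{equation}

It is convenient to put $\theta_0=u$, $\theta_{pq}=\theta_p-\theta_q$ and to
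normalize:
\[
\sR_{pq}=\frac{R_{pq}(\theta_{pq})}{\sinh(\theta_{pq}+\eta)},\qquad
\sT(u)=\frac{T(u)}{a(u)},\qquad a(u)=\prod_{p=1}^N\sinh(u-\theta_p+\eta).
\]
With $P$ the permutation operator, the Yang--Baxter equation, unitarity and the
initial condition read
\begin{equation}
\sR_{pq}\sR_{pr}\sR_{qr}=\sR_{qr}\sR_{pr}\sR_{pq},\qquad
\sR_{pq}\sR_{qp}=\mathrm{id},\qquad \sR_{0p}\big|_{u=\theta_p}=P_{0p}.
\label{props}
\end{equation}
We abbreviate
\[
b_{pq}=\frac{\sinh\theta_{pq}}{\sinh(\theta_{pq}+\eta)},\quad
c^{ij}_{pq}=\frac{\bar c^{\,ij}(\theta_{pq})}{\sinh(\theta_{pq}+\eta)},\quad
\kappa^{ij}_{pq}=\frac{c^{ij}_{pq}}{b_{pq}},\quad
b(X,Y)=\prod_{\substack{p\in X,\,q\in Y\\p\ne q}}b_{pq}.
\]
For a set $X$ of sites, $\bar X$ is its complement, $X\pm x$ is $X$ with $x$ added
or removed, and $a_X=\prod_{p\in X}a(\theta_p)$.

\paragraph{Words.}
To every ordering $\pi=(\pi_1,\dots,\pi_N)$ of the sites we attach, following
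\cite{Mai96,Alb00}, an invertible operator $W_\pi$ on $\mathbf V^{\otimes N}$ by
\begin{equation}
W_{(N,\dots,1)}=\mathrm{id},\qquad
W_{(\dots,p,q,\dots)}=\sR_{pq}\,W_{(\dots,q,p,\dots)}.\label{W}
\end{equation}
This is consistent, because the defining relations of the symmetric group become
the first two relations in (\ref{props}) and the commutativity of $R$-matrices on
disjoint pairs of sites. The Yang--Baxter equation gives, one transposition at a
time,
\begin{equation}
W_\pi\,\sT(u)=\sR_{0\pi_1}\cdots\sR_{0\pi_N}\,W_\pi.\label{intertwine}
\end{equation}

A \emph{word} $w=\pi_1^{k_1}\cdots\pi_N^{k_N}$ is an ordering of the sites together
with a colour for each site. Let $\ket{\mathbf k}$ be the product state in which
the site $\pi_s$ has colour $k_s$, and put
\begin{equation}
\bra w=\bra{\mathbf k}W_\pi,\qquad \ket w=W_\pi^{-1}\ket{\mathbf k}.
\end{equation}
The words with any one ordering $\pi$ form a pair of dual bases, in which $\sT(u)$
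has the matrix $\sR_{0\pi_1}\cdots\sR_{0\pi_N}$. By (\ref{R}) and (\ref{W}),
different orderings are related by the \emph{swap rule}
\begin{equation}
\bra{\cdots p^iq^j\cdots}=
\begin{cases}
\bra{\cdots q^ip^i\cdots},&i=j,\\[2pt]
b_{pq}\bra{\cdots q^jp^i\cdots}+c^{ij}_{pq}\bra{\cdots q^ip^j\cdots},&i\ne j.
\end{cases}\label{swap}
\end{equation}
Neighbours of equal colour thus commute, and likewise in right states. We may
therefore write $X^k$ for a block of sites $X$ which all have colour $k$.

\paragraph{The rotation rule.}
Let $\rho$ be an ordering of the sites other than $p$. From
(\ref{props})--(\ref{intertwine}),
\[
W_{(\rho,p)}\sT(\theta_p)
=\sR_{0\rho_1}\cdots\sR_{0\rho_{N-1}}P_{0p}\,W_{(\rho,p)}
=P_{0p}\,\sR_{p\rho_1}\cdots\sR_{p\rho_{N-1}}W_{(\rho,p)}
=P_{0p}\,W_{(p,\rho)}.
\]
Hence $\sT^i_j(\theta_p)=W_{(\rho,p)}^{-1}E^{j,i}_pW_{(p,\rho)}$. In other terms,
for every word $w$ in the sites other than $p$,
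\begin{equation}
\boxed{\;\bra{w\,p^k}\,\sT^i_j(\theta_p)=\delta_{jk}\,\bra{p^i\,w},\qquad
\sT^i_j(\theta_p)\,\ket{p^k\,w}=\delta_{ik}\,\ket{w\,p^j}.\;}\label{rotation}
\end{equation}

\section{Nested SoV basis}

We now take $n=3$ and write $B_j=T^1_j$, $C^i=T^i_1$, $D^i_j=T^i_j$ for $i,j\ge2$.
Let $\ket0=\ket{1,\dots,1}$. For disjoint sets of sites $I,J$, with $K$ always
denoting the set of remaining sites, the states of \cite{Hao16} are
\begin{equation}
\bra{\theta_I;\theta_J}=\bra0\prod_{p\in I}C^2(\theta_p)\prod_{p\in J}C^3(\theta_p),
\qquad
\ket{\theta_I;\theta_J}=\prod_{p\in J}B_3(\theta_p)\prod_{p\in I}B_2(\theta_p)\ket0.
\label{states}
\end{equation}
The vacuum is a word of one colour, so it can be written in any ordering:
$\bra0=\bra{K^1J^1I^1}$ and $\ket0=\ket{I^1J^1K^1}$. Rotating first the sites of
$I$ and then those of $J$ by (\ref{rotation}), we find
\begin{equation}
\begin{aligned}
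\bra{\theta_I;\theta_J}&=a_{I\cup J}\,\bra{I,J},&\qquad
\bra{I,J}&:=\bra{J^3I^2K^1},\\
\ket{\theta_I;\theta_J}&=a_{I\cup J}\,\ket{I,J},&
\ket{I,J}&:=\ket{K^1I^2J^3}.
\end{aligned}\label{sorted}
\end{equation}

\paragraph{Orthogonality.}
Let the colours decrease weakly along a word $w$ and increase weakly along a word
$w'$, and let $k(p)$ and $k'(p)$ be the colours of the site $p$ in them. We claim
that
\begin{equation}
\bk w{w'}=\prod_p\delta_{k(p),k'(p)}\prod_{k(p)>k(q)}b_{pq}.\label{orth}
\end{equation}
The left side is the coefficient of $\bra{w'}$ when $\bra w$ is brought to the
ordering of $w'$ by (\ref{swap}). It vanishes unless each colour occurs equally
often in the two words, so assume this. The last letter $p^k$ of $w'$ then has the
largest colour present. Begin the reordering by moving $p$ to the right end of
$w$, after which $p$ is not touched again. Since $w$ is decreasing, the colour of
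$p$ never rises on the way, and it falls whenever the $c$-term of (\ref{swap}) is
used. So the only contribution is the one in which $p$ has colour $k$ throughout.
It has the weight $\prod_{q:\,k(q)<k}b_{pq}$ and leaves the other letters
unchanged. Deleting $p$ and using induction on $N$ proves (\ref{orth}). The
argument is valid for every $n$ and for every total order on the colours.

By (\ref{sorted}) and (\ref{orth}),
\begin{gather}
\bk{\theta_I;\theta_J}{\theta_{I'};\theta_{J'}}=\delta_{I,I'}\,\delta_{J,J'}\,G(I,J),
\qquad G(I,J)=a_{I\cup J}^2\,\cN(I,J),\label{G}\\
\cN(I,J)=\bk{I,J}{I,J}=b(J,I)\,b(J,K)\,b(I,K).\label{N}
\end{gather}
There are $3^N$ pairs $(I,J)$, and $G(I,J)\neq0$ by (\ref{generic}). Both families
in (\ref{states}) are therefore bases, and
\begin{equation}
\mathrm{id}=\sum_{I\cap J=\emptyset}
\frac{\ket{\theta_I;\theta_J}\bra{\theta_I;\theta_J}}{G(I,J)}.\label{identity}
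\end{equation}
The norm is printed in \cite{Hao16} as the product $f(I)f(J)/b(I,J)$, where
\begin{equation}
f(X)=\frac1{b(X,X)}\prod_{p\in X}\Big\{a(\theta_p)\sinh\eta
\prod_{q\ne p}\sinh\theta_{pq}\Big\}=a_X^2\,b(X,\bar X).\label{f}
\end{equation}
This agrees with (\ref{G}), and (I) is proved.

\paragraph{Operator decompositions.}
Put
\[
\Delta_J(u)=a(u)\,b(0,\bar J)
=\prod_{p\in J}\sinh(u-\theta_p+\eta)\prod_{p\notin J}\sinh(u-\theta_p).
\]
In the normalization (\ref{sorted}), the five formulas which make up (II) are
\begin{align}
\bra{I,J}D^3_3(u)&=\Delta_J(u)\,\bra{I,J},\label{D33}\\
\bra{I,J}D^3_2(u)&=\Delta_J(u)\sum_{x\in I}\frac{\kappa^{32}_{0x}}{b(x,I)}
\,\bra{I-x,J+x},\label{D32}\\
\bra{I,J}C^3(u)&=\Delta_J(u)\sum_{x\in K}\frac{\kappa^{31}_{0x}}{b(x,I\cup K)}
\,\bra{I,J+x}\nonumber\\
&\quad+\Delta_J(u)\sum_{x\in I,\,y\in K}
\frac{\kappa^{31}_{0x}\,\kappa^{21}_{xy}}{b(x,I)\,b(y,K)}\,\bra{I-x+y,J+x},
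\label{C3}\\
\bra{I,J}D^2_3(u)&=\Delta_J(u)\sum_{x\in J}\frac{c^{23}_{0x}}{b(J,x)}
\,\bra{I+x,J-x},\label{D23}\\
\bra{I,J}B_3(u)&=\Delta_J(u)\sum_{x\in J}\frac{c^{13}_{0x}}{b(I\cup J,x)}
\,\bra{I,J-x}\nonumber\\
&\quad+\Delta_J(u)\sum_{x\in J,\,y\in I}
\frac{c^{13}_{0x}\,\kappa^{12}_{xy}}{b(J,x)\,b(I,y)}\,\bra{I+x-y,J-x}.\label{B3}
\end{align}
An off-diagonal entry of $T(u)$ is determined by its values at the points
$\theta_p$, where it is given by (\ref{rotation}). Appendix A derives the formulas
in this way, together with their counterparts on the right basis.

We close the section with a remark on the F-basis. The states $\bra{I,J}$ are the
rows of the F-matrix, defined as in Proposition 3.1 of \cite{Alb00} but with the
$R$-matrix (\ref{R}). Hence (\ref{sorted}) answers the question of \cite{Hao16}
mentioned in the introduction: the two bases differ only by the factors
$a_{I\cup J}$. In this language (\ref{orth}) and (\ref{D33}) are the trigonometric
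forms of Propositions 3.2 and 4.2 of \cite{Alb00}, which are also proved by
following the flow of colours.

\section{Eigenstates of the transfer matrix}

Let $\ket\Psi$ be a common eigenstate of the operators
$t(u)=B_2(u)+D^2_3(u)+C^3(u)$, with eigenvalue $\Lambda(u)$. The $T-Q$ relation of
\cite{Hao16a} may be used to compute $\Lambda(u)$, but it plays no part in the
argument. Write $\Lambda_X=\prod_{p\in X}\Lambda(\theta_p)$ and
$\lambda_X=\Lambda_X/a_X$, and let $\bra{\bar0}=\bra{3,\dots,3}$.

With colours read modulo $3$, the rotation rule says that
$\bra{w\,p^k}\,t(\theta_p)=a(\theta_p)\bra{p^{k-1}w}$. Thus $t(\theta_p)$ maps a
basis to a basis, so $\Lambda(\theta_p)\ne0$, and
\begin{equation}
\bk{X^{k-1}w}\Psi=\lambda_X\,\bk{w\,X^k}\Psi.\label{cyclic}
\end{equation}
We use three instances of this relation:
\begin{equation}
\bk{\bar I^3I^2}\Psi=\lambda_K\bk{I,J}\Psi,\quad
\bk{L^2\bar L^3}\Psi=\lambda_L\bk{\bar0}\Psi,\quad
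\bk{\bar0}\Psi=\lambda_I\lambda_J\lambda_K\bk0\Psi.\label{three}
\end{equation}
The first two are linked by a change of basis. Indeed, (\ref{orth}) for the order
$1<3<2$ of the colours gives
\begin{equation}
\bra{\bar I^3I^2}=\sum_{|L|=|I|}
\frac{\bk{\bar I^3I^2}{\bar L^3L^2}}{b(L,\bar L)}\,\bra{L^2\bar L^3}.\label{change}
\end{equation}
The numerator is a domain wall partition function \cite{Kor82,Ize87}:
\begin{equation}
\bk{\bar I^3I^2}{\bar L^3L^2}=Z(\theta_L|\theta_I),\label{overlap}
\end{equation}
where $\theta_X$ is the list $(\theta_p)_{p\in X}$ and
\begin{align}
Z(u_1,\dots,u_m|v_1,\dots,v_m)&=
\frac{\prod_{\alpha,k=1}^m\sinh(u_\alpha-v_k)}
{\prod_{k<l}\sinh(u_l-u_k)\sinh(v_k-v_l)}\,\det\mathcal M,\label{Z}\\
\mathcal M_{\alpha k}&=\frac{\sinh\eta\;e^{-(u_\alpha-v_k)/3}}
{\sinh(u_\alpha-v_k)\sinh(u_\alpha-v_k+\eta)}.\nonumber
\end{align}
Here $Z=1$ for $m=0$, and the poles at $u_\alpha=v_k$ are cancelled by the
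prefactor. A proof of (\ref{overlap}) is included in Appendix C.

Applying (\ref{change}) to $\ket\Psi$ and using (\ref{three}) and (\ref{sorted}),
we obtain
\begin{equation}
\bk{\theta_I;\theta_J}\Psi=\bk0\Psi\;\Lambda_{I\cup J}
\sum_{|L|=|I|}\frac{Z(\theta_L|\theta_I)\,\lambda_L}{b(L,\bar L)}.\label{wave}
\end{equation}
By (\ref{identity}) the eigenstate is
\begin{equation}
\ket\Psi=\bk0\Psi\sum_{I\cap J=\emptyset}\frac{\Lambda_{I\cup J}}{G(I,J)}
\Bigg\{\sum_{|L|=|I|}\frac{Z(\theta_L|\theta_I)\,\lambda_L}{b(L,\bar L)}\Bigg\}
\ket{\theta_I;\theta_J}.\label{Psi}
\end{equation}
In particular $\bk0\Psi\ne0$, and the eigenvalue determines the eigenstate up to a
factor.

It remains to match the notation of \cite{Hao16}, where the function
$g_m(v|u)=Z(u|v)\prod_{\alpha,k}\sinh(u_\alpha-v_k+\eta)$ is used. By (\ref{f})
and the last relation in (\ref{three}), formula (\ref{wave}) with $m=|I|$ is the
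same as
\[
\bk{\theta_I;\theta_J}\Psi=\Lambda_J\sum_{|L|=m}g_m(\theta_I|\theta_L)
\prod_{p\in L,\,q\in\bar I}\sinh(\theta_{pq}+\eta)\;
\frac{\Lambda_L}{f(L)}\,\frac{\prod_{p=1}^Na(\theta_p)}{\Lambda_{\bar I}}\,
\bk{\bar0}\Psi.
\]
These are the scalar products found there, and (III) is proved.

\section{Conclusions}

When the ordering of the sites is allowed to vary, the monodromy matrix at an
inhomogeneity acts by the one-term rule (\ref{rotation}). This identifies the
nested SoV basis of \cite{Hao16} with the sorted words, and leads to the norms
(\ref{G}), the operator decompositions (\ref{D33})--(\ref{B3}) and the eigenstates
(\ref{Psi}) for all parameters satisfying (\ref{generic}). The existence of the
homogeneous limit of the eigenstates, stated in \cite{Hao16} as a conjecture, has
not been considered here.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
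\section*{Appendix A: Proof of the operator decompositions}

Words can be formed on any subset of the sites, and $\sT$ acting on such a word
means the normalized monodromy matrix of that subchain. The rule (\ref{swap})
suffices to expand every word in a fixed ordering, and it does not involve the
letters hidden in the dots. Hence concatenation,
$\bra v\circ\bra{v'}=\bra{vv'}$, extends to a bilinear product. Moving a letter to
the right through a word $v$ by (\ref{W}) produces the monodromy matrix of $v$,
with that letter as the auxiliary space:
\begin{equation}
\bra{x^kv}=\sum_l\big(\bra v\sT^k_l(\theta_x)\big)\circ\bra{x^l}.\label{pass}
\end{equation}

\paragraph{Interpolation.}
Call a linear combination of $e^{ru},e^{(r-2)u},\dots,e^{-ru}$ a trigonometric
polynomial of degree $r$. It is determined by its values at $r+1$ points which are
distinct modulo $\sqrt{-1}\,\pi$. Consider a chain on a set $Y$ of sites, and let
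$i\ne j$. In each term of a matrix element of $T^i_j(u)$ the auxiliary colour
changes along a sequence $i=k_0,k_1,\dots,k_r=j$. By (\ref{cbar}) these changes
contribute a constant times $e^{-2(j-i)u/n}\prod_se^{\sgn(k_s-k_{s-1})u}$, and at
least one of the signs equals $\sgn(j-i)$. Every other site contributes a
hyperbolic sine. So $T^i_j(u)/\bar c^{\,ij}(u)$ is a trigonometric polynomial of
degree $|Y|-1$. Lagrange interpolation, used here as in the SoV method
\cite{Skl95}, gives after normalization
\begin{equation}
\sT^i_j(u)=b(0,Y)\sum_{x\in Y}\frac{\kappa^{ij}_{0x}}{b(x,Y)}\,\sT^i_j(\theta_x),
\qquad i\ne j.\label{interp}
\end{equation}

\paragraph{The last row.}
Let $w$ be a decreasing word on $Y$ whose colours are all smaller than $i$. An
auxiliary line of colour $i$ crosses a block $X^i$ with weight $1$. If it gives up
the colour $i$ inside $w$, it can only carry smaller colours afterwards. Therefore
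\begin{equation}
\begin{gathered}
\bra{X^iw}\sT^i_j(u)=\bra{X^i}\circ\big(\bra w\sT^i_j(u)\big),\\
\bra w\sT^i_i(u)=b(0,Y)\bra w,\qquad \bra w\sT^i_j(u)=0\quad(j>i).
\end{gathered}\label{frozen}
\end{equation}
Now let $j<i$. For $x\in Y$ write $\bra w=\bra{v_x\,x^{k(x)}v'_x}$, where $v'_x$
consists of the letters of colour smaller than $k(x)$. In the term $x$ of
(\ref{interp}), move $x$ to the right end by (\ref{pass}) and apply
(\ref{rotation}). The result is
\begin{equation}
\bra w\sT^i_j(u)=b(0,Y)\sum_{x\in Y}\frac{\kappa^{ij}_{0x}}{b(x,Y)}\,
\bra{x^iv_x}\circ\big(\bra{v'_x}\sT^{k(x)}_j(\theta_x)\big).\label{recursion}
\end{equation}

Take $i=3$, $X=J$ and $w=I^2K^1$. Then (\ref{frozen}) is (\ref{D33}). For $j=2$
only $x\in I$ contributes to (\ref{recursion}), the last factor is
$b(x,K)\bra{K^1}$, and we get (\ref{D32}). For $j=1$ the terms $x\in K$ have empty
$v'_x$ and give the first sum in (\ref{C3}). In the terms $x\in I$ the last factor
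is, by (\ref{recursion}) once more,
\[
\bra{K^1}\sT^2_1(\theta_x)=b(x,K)\sum_{y\in K}\frac{\kappa^{21}_{xy}}{b(y,K)}
\,\bra{y^2(K-y)^1},
\]
which gives the second sum.

\paragraph{The last column.}
Transposition in all spaces turns $T(u)$ into the monodromy matrix of a chain with
the sites reversed and with $\bar c^{\,ij}$ replaced by $\bar c^{\,ji}$. The
relations (\ref{props}) and (\ref{interp}) transpose into the same relations for
that chain, so the above applies to it. Its left states (\ref{states}) are the
transposes of our right states. Consequently $D^3_3$, $D^2_3$ and $B_3$ act on
$\ket{I,J}$ by the right sides of (\ref{D33}), (\ref{D32}) and (\ref{C3})
respectively, with right states in place of left states and $\kappa^{ji}$ in place
of $\kappa^{ij}$.

For any operator $O$, orthogonality shows that the coefficient of $\bra{I',J'}$ in
$\bra{I,J}O$ is the coefficient of $\ket{I,J}$ in $O\ket{I',J'}$ times
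$\cN(I,J)/\cN(I',J')$. For $D^2_3$ and for the two sums in $B_3$ we have $J'=J-x$
and, in turn, $I'=I+x$, $I'=I$ and $I'=I+x-y$. By (\ref{N}) the ratios of norms are
\[
\frac{b(x,I)}{b(J,x)},\qquad\frac{b(x,I\cup K)}{b(I\cup J,x)},\qquad
\frac{b(x,I-y)\,b(y,K)}{b(J,x)\,b(I,y)}.
\]
In each case the numerator cancels the denominator in $O\ket{I',J'}$. Since
$\Delta_{J-x}\,\kappa^{j3}_{0x}=\Delta_J\,c^{j3}_{0x}$, we arrive at (\ref{D23})
and (\ref{B3}).

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: $su(n)$ case and the remaining entries}

For a partition $X=(X_1,\dots,X_n)$ of the sites, let
$\bra X=\bra{X_n^n\cdots X_1^1}$ and $\ket X=\ket{X_1^1\cdots X_n^n}$. Rotating the
blocks $X_2,\dots,X_n$ in turn gives
\[
\bra0\prod_{p\in X_2}T^2_1(\theta_p)\cdots\prod_{p\in X_n}T^n_1(\theta_p)
=a_{\bar X_1}\bra X,\quad
\prod_{p\in X_n}T^1_n(\theta_p)\cdots\prod_{p\in X_2}T^1_2(\theta_p)\ket0
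=a_{\bar X_1}\ket X.
\]
By (\ref{orth}) these are orthogonal bases, with $\bk XX=\prod_{k>l}b(X_k,X_l)$.
Iterating (\ref{recursion}) until (\ref{frozen}) stops it yields
\begin{equation}
\bra X\sT^n_j(u)=b(0,\bar X_n)\sum\;\prod_{s=1}^r
\frac{\kappa^{k_{s-1}\,j}_{x_{s-1}x_s}}
{b(x_s,\,X_{k_s}\cup\dots\cup X_{k_{s-1}-1})}\;\bra{X'}.\label{row}
\end{equation}
The sum is over all chains $n=k_0>k_1>\dots>k_r=j$ and all $x_s\in X_{k_s}$
$(1\le s\le r)$, with $x_0=0$. The partition $X'$ is obtained by giving $x_s$ the
colour $k_{s-1}$. For $j=n$ there is only the term $r=0$, so $T^n_n(u)$ is
diagonal. Transposing as in Appendix A, we get the action of $T^j_n(u)$ on the
right basis, and then
\begin{equation}
\bra X\sT^j_n(u)=\sum b(0,\bar X''_n)\prod_{s=1}^r
\frac{\kappa^{j\,k_{s-1}}_{x_{s-1}x_s}}
{b(X_{k_s+1}\cup\dots\cup X_{k_{s-1}},\,x_s)}\;\bra{X''},\label{column}
\end{equation}
where now $x_s\in X_{k_{s-1}}$, and $x_s$ has colour $k_s$ in $X''$. Here we used
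\[
\frac{\bk XX}{\bk{X''}{X''}}=\prod_{s=1}^r
\frac{b(x_s,\,X''_{k_s}\cup\dots\cup X''_{k_{s-1}-1})}
{b(X_{k_s+1}\cup\dots\cup X_{k_{s-1}},\,x_s)},
\]
which holds because the colours of $x_1,\dots,x_r$ keep their relative order.

The entries with $i,j<n$, for which \cite{Hao16} displays no formulas, reduce to
these. If the colour $n$ does not occur in $w$, then for generic $u$
\begin{equation}
\bra{X_n^nw}\,\sT^i_j=\frac{\bra{X_n^n}\circ\big(\bra w\sT^i_j\big)}{b(X_n,0)}
+\bra{X_n^nw}\,\sT^i_n\,(\sT^n_n)^{-1}\,\sT^n_j.\label{rest}
\end{equation}
To see this, note that $\sT^i_j-\sT^i_n(\sT^n_n)^{-1}\sT^n_j$ is a Schur
complement, and so is the inverse of the block $i,j<n$ of $\sT^{-1}$. In the
ordering of the word $X_n^nw$, the matrix $\sT^{-1}$ is the inverse monodromy
matrix of $w$ followed by the factors $\sR_{x0}$, $x\in X_n$. The former creates no
colour $n$. In the latter, an auxiliary line which acquires the colour $n$ keeps
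it. On the states under consideration the block therefore acts as $b(X_n,0)$ times
the inverse monodromy matrix of $w$, which proves (\ref{rest}).

The last term of (\ref{rest}) is known from (\ref{row}) and (\ref{column}). The
first is the same problem for the $R$-matrix restricted to the colours
$1,\dots,n-1$, which still satisfies (\ref{props}) and (\ref{interp}). Thus all
$n^2$ entries are determined. For $n=3$ this supplies $T^1_1$, $B_2$, $C^2$ and
$D^2_2$.

\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C: Proof of (\ref{overlap})}

This is a version of the argument of Korepin and Izergin \cite{Kor82,Ize87}. By
(\ref{rotation}), $\ket{\bar L^3L^2}=\prod_{p\in L}\sT^3_2(\theta_p)\ket{\bar0}$.
With $m=|I|$, it is therefore enough to show that
\[
S(u_1,\dots,u_m|\theta_I):=\bra{\bar I^3I^2}\,\sT^3_2(u_1)\cdots\sT^3_2(u_m)\ket{\bar0}
\]
equals $Z(u_1,\dots,u_m|\theta_I)$ for generic $u_1,\dots,u_m$. Both are $1$ for
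$m=0$, and (\ref{D32}) with $K=\emptyset$ gives
\begin{equation}
S(u,u_2,\dots,u_m|\theta_I)=b(0,I)\sum_{x\in I}\frac{\kappa^{32}_{0x}}{b(x,I)}\,
S(u_2,\dots,u_m|\theta_{I-x}).\label{Srec}
\end{equation}
We check that $Z$ obeys the same recursion. Multiplied by
$e^{u_1/3}\prod_k\sinh(u_1-v_k)\sinh(u_1-v_k+\eta)$, the determinant in (\ref{Z})
becomes a trigonometric polynomial of degree $2m-2$ in $u_1$. It vanishes at
$u_1=u_2,\dots,u_m$, where two rows coincide. Hence
$e^{u_1/3}\prod_k\sinh(u_1-v_k+\eta)\,Z$ is a trigonometric polynomial of degree
$m-1$. So $Z$, as a function of $u_1$, satisfies the interpolation formula
(\ref{interp}) with $(i,j)=(3,2)$ and $Y=I$.

As $u_1\to v_1$, only the terms containing $\mathcal M_{11}$ survive in (\ref{Z}),
and $\sinh(u_1-v_1)\mathcal M_{11}\to1$. The other factors which contain $u_1$ or
$v_1$ cancel, leaving $Z(u_2,\dots,u_m|v_2,\dots,v_m)$. Since $Z$ is symmetric in
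the $v_k$, this gives its values at all the nodes, and the interpolation formula
becomes (\ref{Srec}). Hence $S=Z$ by induction on $m$.

\end{document}
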